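\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Irredundant Families of Subcubes\\ of Dimension Just Above \(n/2\)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of \(k\)-dimensional subcubes of \(\{0,1\}^{n}\) is \emph{irredundant} if each member has a vertex lying in no other member. Aharoni and Holzman conjectured that such a family has at most \(\binom{n}{k}\) members whenever \(k>n/2\). Meshulam's bound gives this when \(k/n\) exceeds about \(0.89\). We prove the conjecture for all \(k\geq n/2+2\sqrt{n\ln n}\). In the same range, we show that an extremal family must consist of all the \(k\)-subcubes through one vertex, as conjectured by Ellis, and we prove a stability result. For \(n=2k\), we construct irredundant families with more than \(\tfrac54\binom{n}{k}\) members, improving Ellis's constant \(\tfrac98\).
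\end{abstract}

\section{Introduction}
A \emph{\(k\)-subcube} of \(\{0,1\}^{n}\) is obtained by prescribing the values of \(n-k\) coordinates, its \emph{fixed} coordinates, and letting the other \(k\), its \emph{moving} coordinates, vary freely. We write subcubes as strings of 0's, 1's and \(*\)'s, with a \(*\) in each moving coordinate. Vertices are identified with subsets of \([n]=\{1,\ldots,n\}\). Thus \(|x|\) is the number of 1's in \(x\), and \(x\triangle y\) is the set of coordinates where \(x\) and \(y\) differ. We write \([n]^{(k)}\) for the set of vertices with \(|x|=k\), and \(\mathbb{P}x\) for the subcube of all subsets of \(x\).

A vertex is \emph{private} to a member of a family of subcubes if it lies in that member and in no other. The family is \emph{irredundant} if every member has a private vertex. Let \(M(n,k)\) be the largest size of an irredundant family of \(k\)-subcubes of \(\{0,1\}^{n}\).

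The basic example is the \emph{principal} family \(\mathcal{F}_{y}\), made up of the \(\binom{n}{k}\) \(k\)-subcubes through a vertex \(y\). In each of them, the vertex opposite \(y\) is private. The following conjecture (see \cite{ellis}) says that this example is optimal once \(k\) passes \(n/2\).

\begin{conjecture}[Aharoni--Holzman, 1991]
\label{conj:ah}
\(M(n,k)=\binom{n}{k}\) whenever \(n/2<k\leq n\).
\end{conjecture}

Aharoni and Holzman showed by linear algebra that \(M(n,k)\leq\sum_{i\geq k}\binom{n}{i}\). Meshulam \cite{meshulam} improved this to
\begin{equation}
\label{eq:meshulam}
M(n,k)\leq\frac{1}{\Phi}\binom{n}{k},\qquad\textrm{where}\quad\Phi=2^{-n}\sum_{i=0}^{k}\binom{n}{i}.
\end{equation}
This settles the conjecture when the right-hand side is less than \(\binom{n}{k}+1\). For large \(n\), that happens when \(k/n\) is above a constant \(\gamma_{0}\approx0.89\) (see \cite{ellis}). If \(k/n\) tends to a limit strictly between \(\tfrac12\) and \(\gamma_0\), then (\ref{eq:meshulam}) is asymptotically correct, but exceeds \(\binom{n}{k}\) by an exponentially large amount.

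Ellis \cite{ellis} derived (\ref{eq:meshulam}) from Bollob\'as' set-pairs inequality \cite{bollobas}, and showed that it is always within a factor \(e\) of the truth. He proved the bound \(\binom{n}{k}\), for all \(k\geq n/2\), for families in which every member contains \(\boldsymbol{0}=(0,\ldots,0)\) or \(\boldsymbol{1}=(1,\ldots,1)\). He also conjectured that for \(n>5\) and \(k>n/2\), only the principal families have size \(\binom{n}{k}\). We know of no later extension of the range in which Conjecture \ref{conj:ah} holds for unrestricted families.

We prove both conjectures whenever
\begin{equation}
\label{eq:range}
k\geq\frac{n}{2}+2\sqrt{n\ln n}.
\end{equation}
In particular, they hold for \(k\geq(\tfrac12+\varepsilon)n\), for any fixed \(\varepsilon>0\) and all large \(n\). Both follow from a single inequality (Theorem \ref{thm:main}): in the range (\ref{eq:range}), for every irredundant family \(\mathcal{A}\) there is a vertex \(y\) such that
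\[
|\mathcal{A}\setminus\mathcal{F}_{y}|\leq10n^{3}\left(\binom{n}{k}-|\mathcal{A}|\right).
\]
We do not settle Conjecture \ref{conj:ah} in the window \(n/2<k<n/2+2\sqrt{n\ln n}\).

The proof starts from Ellis's proof of (\ref{eq:meshulam}), which can be read as saying that the members of \(\mathcal{A}\) occupy disjoint parts of a probability space. We show that where two members `pointing towards different vertices' occupy neighbouring parts, some of the space nearby must be unoccupied. It follows that in a large family most members point towards the same vertex. We then show that the remaining members, however few, waste more space than they can gain.

Finally, we consider \(n=2k\), just outside the range of the conjecture. Here Ellis proved that \(M(2k,k)\geq\binom{2k}{k}+\binom{2k-3}{k-1}\). We double the second term, obtaining \(M(2k,k)>\tfrac54\binom{2k}{k}\) for all \(k\geq2\).

\section{Upper bounds}

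Until the statement of Theorem \ref{thm:main}, we assume that \(1\leq k\leq n-1\). We write \(d=n-k\).

Let \(\mathcal{A}\) be an irredundant family of \(k\)-subcubes, and fix a private vertex \(w_{C}\) for each \(C\in\mathcal{A}\). Let \(T_{C}\) be the set of \(d\) fixed coordinates of \(C\). The \emph{centre} \(y_{C}\) of \(C\) is the vertex of \(C\) opposite \(w_{C}\), so that \(y_C\triangle w_C=[n]\setminus T_C\). For \(x\in C\), put
\[
A_{C}(x)=x\triangle w_{C}.
\]
This set is disjoint from \(T_{C}\), and
\begin{equation}
\label{eq:centre}
x\triangle y_{C}=[n]\setminus(A_{C}(x)\cup T_{C}).
\end{equation}
If \(C\) and \(D\) are distinct members containing \(x\), then \(w_{C}\notin D\), so
\begin{equation}
\label{eq:cross}
A_{C}(x)\cap T_{D}\neq\emptyset.
\end{equation}

A \emph{flag} is a pair \((x,\pi)\), where \(x\) is a vertex and \(\pi=\pi_{1}\pi_{2}\cdots\pi_{n}\) is an ordering of \([n]\); we call it a flag \emph{at} \(x\). All probabilities refer to the uniform measure on flags. We say that \(C\) \emph{claims} \((x,\pi)\) if \(x\in C\) and every element of \(A_{C}(x)\) precedes every element of \(T_{C}\) in \(\pi\).

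No flag is claimed by two members \(C\neq D\), since an element of \(A_{C}(x)\cap T_{D}\) would have to come both before and after an element of \(A_{D}(x)\cap T_{C}\). If \(x\in C\) and \(|A_{C}(x)|=l\), then \(C\) claims a proportion \(\binom{d+l}{d}^{-1}\) of the flags at \(x\). Hence the flags claimed by any one member have probability
\begin{equation}
\label{eq:mu}
\mu:=2^{-n}\sum_{l=0}^{k}\frac{\binom{k}{l}}{\binom{d+l}{d}}=2^{-n}\sum_{l=0}^{k}\frac{\binom{n}{k-l}}{\binom{n}{k}}=\frac{\Phi}{\binom{n}{k}}.
\end{equation}
So \(|\mathcal{A}|\mu\leq1\), which is (\ref{eq:meshulam}). Up to this point, we have only combined the argument of \cite{ellis} with Katona's proof \cite{katona} of Bollob\'as' inequality. To go further, we study the unclaimed flags.

We move between flags using \(n\) involutions. For \(1\leq i\leq n-1\), the map \(\sigma_{i}\) interchanges \(\pi_{i}\) and \(\pi_{i+1}\), leaving \(x\) unchanged. The map \(\sigma_{0}\) replaces \(x\) by \(x\triangle\{\pi_{1}\}\), leaving \(\pi\) unchanged. Observe that
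\begin{equation}
\label{eq:flip}
\textrm{if \(C\) claims \((x,\pi)\) and \(x\neq w_{C}\), then \(C\) claims \(\sigma_{0}(x,\pi)\).}
\end{equation}
Indeed, \(A_{C}(x)\) is non-empty and precedes \(T_{C}\), so \(\pi_{1}\notin T_{C}\); and adding \(\pi_{1}\) to \(A_{C}(x)\), or removing it, leaves a set which precedes \(T_{C}\).

Our first lemma is the standard path argument for Cayley graphs (see for example \cite{dsc}).

\begin{lemma}
\label{lem:paths}
Let \(\omega\) and \(\omega'\) be independent uniformly random flags. For any function \(\lambda\) on the set of flags,
\[
\Pr\big(\lambda(\omega)\neq\lambda(\omega')\big)\leq n^{2}\max_{0\leq i<n}\Pr\big(\lambda(\omega)\neq\lambda(\sigma_{i}\omega)\big).
\]
In particular, for any set \(E\) of flags,
\[
\Pr(E)(1-\Pr(E))\leq n^{2}\max_{0\leq i<n}\Pr(\omega\in E,\ \sigma_{i}\omega\notin E).
\]
\end{lemma}
\begin{proof}
View a flag as the sequence of \(n\) pairs \((\pi_{j},x_{\pi_{j}})\). The group \(\Gamma\) of signed permutations acts transitively on flags, by permuting the positions and changing the bits in a specified set of positions. Each \(g\in\Gamma\) is a product of at most \(n^{2}\) of the \(\sigma_{i}\)'s. To see this, take \(j=n,n-1,\ldots,1\) in turn; bring the entry destined for position \(j\) to the front, change its bit if necessary, and move it to position \(j\). This takes at most \(2j-1\) steps.

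For fixed \(g\), this gives a path of length at most \(n^{2}\) from \(\omega\) to \(g\omega\), on which every flag is uniformly distributed. The union bound gives the first inequality with \(g\omega\) in place of \(\omega'\), and we then average over \(g\in\Gamma\). For the second inequality, let \(\lambda\) be the characteristic function of \(E\) and divide by 2.
\end{proof}

The next lemma is the key step. It says that a change of centre between neighbouring flags forces an unclaimed flag.

\begin{lemma}
\label{lem:rigid}
Fix a vertex \(x\) and \(1\leq i\leq n-1\), and suppose that exactly \(u\) flags at \(x\) are unclaimed. Then there are at most \((n-2)u\) unordered pairs \(\{\omega,\sigma_{i}\omega\}\) of flags at \(x\) which are claimed by two subcubes with different centres.
\end{lemma}
\begin{proof}
We drop \(x\) from the notation. Write the orderings in such a pair as
\[
P\,a\,b\,Q\qquad\textrm{and}\qquad P\,b\,a\,Q,
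\]
where \(P\) has length \(i-1\). Suppose that the first is claimed by \(C\) and the second by \(D\), where \(y_{C}\neq y_{D}\). By (\ref{eq:cross}), the sets \(A_{C}\cap T_{D}\) and \(A_{D}\cap T_{C}\) are non-empty. An element of the former precedes an element of the latter in the first ordering, and follows it in the second. So these elements must be \(a\) and \(b\) respectively. Regarding \(P\) and \(Q\) also as sets, we deduce that
\begin{equation}
\label{eq:positions}
\begin{aligned}
a&\in A_{C}\subset P\cup\{a\},&\qquad b&\in T_{C}\subset Q\cup\{b\},\\
b&\in A_{D}\subset P\cup\{b\},&\qquad a&\in T_{D}\subset Q\cup\{a\}.
\end{aligned}
\end{equation}
By (\ref{eq:centre}), some coordinate \(c\) lies in exactly one of \(A_{C}\cup T_{C}\) and \(A_{D}\cup T_{D}\). It is neither \(a\) nor \(b\). Interchanging the names of \((C,a)\) and \((D,b)\) if necessary, we may assume that \(c\in A_{D}\cup T_{D}\).

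Suppose first that \(c\in A_{D}\), so that \(c\in P\). Let \(P'\) be \(P\) with \(c\) deleted, and consider
\[
\rho=P'\,b\,a\,c\,Q.
\]
This is not claimed by \(C\), as \(b\) precedes \(a\). It is not claimed by \(D\), as \(a\) precedes \(c\). Suppose it is claimed by a third member \(F\). Then \(T_{F}\) meets \(A_{C}\subset P'\cup\{a\}\), so \(A_{F}\subset P'\cup\{b\}\). But then \(A_{F}\) misses \(T_{D}\), contradicting (\ref{eq:cross}). So \(\rho\) is unclaimed.

Suppose instead that \(c\in T_{D}\), so that \(c\in Q\). Let \(Q'\) be \(Q\) with \(c\) deleted, and consider
\[
\rho=P\,c\,b\,a\,Q'.
\]
This is not claimed by \(C\), as \(b\) precedes \(a\), nor by \(D\), as \(c\) precedes \(b\). If a third member \(F\) claims it, then \(A_{F}\) meets \(T_{C}\subset Q'\cup\{b\}\), so \(T_{F}\subset Q'\cup\{a\}\). But then \(T_{F}\) misses \(A_{D}\), again contradicting (\ref{eq:cross}). So \(\rho\) is unclaimed.

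In either case, the pair can be recovered from \(\rho\) and the original position \(h\notin\{i,i+1\}\) of \(c\). Indeed, \(c\) is the entry of \(\rho\) in position \(i+1\) if \(h<i\), and in position \(i\) if \(h>i+1\). There are at most \(u\) possibilities for \(\rho\), and \(n-2\) for \(h\).
\end{proof}

A subcube with centre \(\boldsymbol{0}\) claims flags only at vertices with \(|x|\leq k\). Subcubes with other centres may also claim flags above this layer, and we must show that they gain little by doing so. We use the two-part case of a theorem of Alon \cite{alon}.

\begin{theorem}[Alon, 1985]
\label{thm:alon}
Let \(X_{1}\) and \(X_{2}\) be disjoint finite sets, and let \(A_{1},\ldots,A_{N}\) and \(B_{1},\ldots,B_{N}\) be subsets of \(X_{1}\cup X_{2}\), with \(|A_{i}\cap X_{j}|=a_{j}\) and \(|B_{i}\cap X_{j}|=b_{j}\) for all \(i\) and \(j\). Suppose that \(A_{i}\cap B_{i}=\emptyset\) for all \(i\), and \(A_{i}\cap B_{i'}\neq\emptyset\) for all \(i<i'\). Then
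\[
N\leq\binom{a_{1}+b_{1}}{a_{1}}\binom{a_{2}+b_{2}}{a_{2}}.
\]
\end{theorem}

(Zero values are allowed: if \(a_{j}=0\) or \(b_{j}=0\), then \(X_{j}\) plays no part in the intersections and can be discarded.)

\begin{lemma}
\label{lem:above}
Suppose \(k\geq n/2\). Let \(\mathcal{E}\subset\mathcal{A}\), and let \(R\) be a set containing \(C\cap[n]^{(k)}\) for every \(C\in\mathcal{E}\). Then the set of flags \((x,\pi)\) which have \(|x|>k\) and are claimed by a member of \(\mathcal{E}\) has probability at most \(n^{4}2^{-n}|R|\).
\end{lemma}
\begin{proof}
Say that \(C\) has \emph{type} \((m,p)\) if it has \(m\) fixed 1's, and \(w_{C}\) is 0 in exactly \(p\) of its moving coordinates. There are at most \((d+1)(k+1)\leq n^{2}\) types, so it is enough to show that each contributes at most \(n^{2}2^{-n}|R|\). Fix a type, and put
\[
t=k-d\geq0,\qquad m'=d-m,\qquad q=k-p,\qquad s=m-p.
\]
Then \(|w_{C}|=k+s\) for every \(C\) of this type, and
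\begin{equation}
\label{eq:q}
q=m'+s+t.
\end{equation}
For \(0\leq\alpha\leq q\) and \(0\leq\beta\leq p\), say that \(x\in C\) has \emph{position} \((\alpha,\beta)\) in \(C\) if it is obtained from \(w_{C}\) by changing \(\alpha\) 1's to 0's and \(\beta\) 0's to 1's. There are \(\binom{q}{\alpha}\binom{p}{\beta}\) such vertices, each with \(|x|=k+s-\alpha+\beta\). Define
\[
f(\alpha)=\frac{\binom{q}{\alpha}}{\binom{m'+\alpha}{\alpha}},\qquad g(\beta)=\frac{\binom{p}{\beta}}{\binom{m+\beta}{\beta}},
\]
and let \(G\) be the maximum of \(f(\alpha)g(\beta)\) over all positions with \(\alpha-\beta=s\). There is such a position: take \((s,0)\) if \(s\geq0\), using (\ref{eq:q}), and \((0,-s)\) otherwise.

\medskip\noindent\textit{Claim 1:} At most \(|R|/G\) members of \(\mathcal{E}\) have the given type.

\smallskip\noindent\textit{Proof of Claim 1:} Choose a position \((\alpha,\beta)\) attaining \(G\). In each member of \(\mathcal{E}\) of the given type, all \(\binom{q}{\alpha}\binom{p}{\beta}\) vertices in this position lie in \(R\).

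Now fix \(x\in R\), and consider the members \(C\) of this type in which \(x\) has position \((\alpha,\beta)\). The set \(A_{C}(x)\) has \(\beta\) elements in \(x\) and \(\alpha\) outside it, while \(T_{C}\) has \(m\) elements in \(x\) and \(m'\) outside it. By (\ref{eq:cross}) and Theorem \ref{thm:alon}, with \(X_{1}=x\) and \(X_{2}=[n]\setminus x\), there are at most \(\binom{m+\beta}{\beta}\binom{m'+\alpha}{\alpha}\) such members. Double counting proves the claim.

\medskip\noindent\textit{Claim 2:} For every position with \(\alpha-\beta<s\),
\begin{equation}
\label{eq:term}
\binom{q}{\alpha}\binom{p}{\beta}\binom{d+\alpha+\beta}{d}^{-1}\leq G.
\end{equation}

\noindent\textit{Proof of Claim 2:} First suppose that \(s\leq t\). Since \(m+m'=d\), we have
\[
\binom{d+\alpha+\beta}{\alpha+\beta}\geq\binom{m'+\alpha}{\alpha}\binom{m+\beta}{\beta},
\]
so the left-hand side of (\ref{eq:term}) is at most \(f(\alpha)g(\beta)\). It now suffices to show that whenever \(\alpha-\beta<s\), we can increase \(\alpha-\beta\) by 1 without decreasing \(f(\alpha)g(\beta)\). If \(\beta\geq1\), we decrease \(\beta\). As \(s+\beta\geq\alpha+1\geq1\), we have
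\[
\frac{g(\beta-1)}{g(\beta)}=\frac{m+\beta}{p-\beta+1}=\frac{p+s+\beta}{p-\beta+1}\geq1.
\]
If \(\beta=0\), then \(\alpha<s\leq q\), and we increase \(\alpha\). As \(2\alpha+1\leq2s\leq s+t\), we have
\[
\frac{f(\alpha+1)}{f(\alpha)}=\frac{q-\alpha}{m'+\alpha+1}=\frac{m'+s+t-\alpha}{m'+\alpha+1}\geq1.
\]

Now suppose that \(s>t\). Writing \(l=\alpha+\beta\), the left-hand side of (\ref{eq:term}) is at most
\[
\frac{\binom{k}{l}}{\binom{d+l}{d}}=\prod_{j=1}^{l}\frac{k-j+1}{d+j}\leq\left(\frac{k}{d}\right)^{t},
\]
because at most \(t\) factors exceed 1, and none exceeds \(k/d\). On the other hand, \(m'+s\leq m'+m=d\), so by (\ref{eq:q}),
\[
G\geq f(s)g(0)=\prod_{j=1}^{s}\frac{m'+t+j}{m'+j}\geq\left(1+\frac{t}{d}\right)^{s}\geq\left(\frac{k}{d}\right)^{t}.
\]
This proves the claim.

\medskip
The flags claimed by \(C\) at vertices in position \((\alpha,\beta)\) have probability \(2^{-n}\) times the left-hand side of (\ref{eq:term}). There are at most \((q+1)(p+1)\leq n^{2}\) positions, and those with \(|x|>k\) are the ones with \(\alpha-\beta<s\). By Claim 2, each member of the given type contributes at most \(n^{2}2^{-n}G\). Claim 1 completes the proof.
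\end{proof}

We are now ready for our main result.

\begin{theorem}
\label{thm:main}
Let \(n/2+2\sqrt{n\ln n}\leq k\leq n\), and let \(\mathcal{A}\) be an irredundant family of \(k\)-subcubes of \(\{0,1\}^{n}\). Then there is a vertex \(y\) such that
\[
|\mathcal{A}\setminus\mathcal{F}_{y}|\leq10n^{3}\left(\binom{n}{k}-|\mathcal{A}|\right).
\]
\end{theorem}
\begin{proof}
The case \(k=n\) is trivial, so assume \(k<n\). Then \(n\geq2\) and \(n>16\ln n\), which forces \(n>64\). Hoeffding's inequality \cite{hoeffding} gives
\[
2^{-n}\sum_{i=k}^{n}\binom{n}{i}\leq\exp\left(-\frac{2(k-n/2)^{2}}{n}\right)\leq n^{-8}.
\]
Since \(\Phi\geq\tfrac12\), it follows from this and (\ref{eq:mu}) that
\begin{equation}
\label{eq:small}
1-\Phi\leq n^{-8}\qquad\textrm{and}\qquad2^{-n}\leq2n^{-8}\mu.
\end{equation}

Put \(\delta=\binom{n}{k}-|\mathcal{A}|\); we do not yet know that \(\delta\geq0\). If \(10n^{3}\delta\geq\binom{n}{k}\), then \(|\mathcal{A}|\leq\binom{n}{k}\leq10n^{3}\delta\), and any vertex \(y\) will do. So assume that \(10n^{3}\delta<\binom{n}{k}\). The set \(U\) of unclaimed flags then satisfies
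\begin{equation}
\label{eq:U}
\Pr(U)=1-|\mathcal{A}|\mu=1-\Phi+\delta\mu\leq n^{-8}+\frac{1}{10n^{3}}.
\end{equation}

\noindent\textit{Claim:} There is a vertex \(y\) such that more than \(\tfrac34\) of all flags are claimed by subcubes with centre \(y\).

\smallskip\noindent\textit{Proof of Claim:} Let \(\lambda(\omega)\) be the centre of the subcube claiming \(\omega\), and put \(\lambda(\omega)=\bot\) if \(\omega\in U\). For \(i\geq1\), Lemma \ref{lem:rigid}, summed over all \(x\), gives
\[
\Pr\big(\lambda(\omega)\neq\lambda(\sigma_{i}\omega)\big)\leq2\Pr(U)+2(n-2)\Pr(U)\leq2n^{-7}+\frac{1}{5n^{2}}.
\]
By (\ref{eq:flip}), if \(\lambda(\omega)\neq\lambda(\sigma_{0}\omega)\), then one of these two flags is at a vertex \(w_{C}\). By (\ref{eq:small}), this has probability at most
\[
2|\mathcal{A}|2^{-n}\leq4n^{-8}|\mathcal{A}|\mu\leq4n^{-8}.
\]
So Lemma \ref{lem:paths} gives \(\Pr(\lambda(\omega)\neq\lambda(\omega'))\leq2n^{-5}+\tfrac15<\tfrac14\). Hence \(\lambda\) takes some value with probability greater than \(\tfrac34\). By (\ref{eq:U}), this value is not \(\bot\), proving the claim.

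\medskip
After translating, we may assume that \(y=\boldsymbol{0}\). Let \(\mathcal{E}\) be the set of members of \(\mathcal{A}\) whose centre is not \(\boldsymbol{0}\). Since \(\mathcal{A}\setminus\mathcal{F}_{\boldsymbol{0}}\subset\mathcal{E}\), it is enough to prove that \(|\mathcal{E}|\leq2n^{3}\delta\).

Each \(C\in\mathcal{A}\setminus\mathcal{E}\) equals \(\mathbb{P}w_{C}\), with \(w_{C}\in[n]^{(k)}\). Let
\[
R=[n]^{(k)}\setminus\{w_{C}:\ C\in\mathcal{A}\setminus\mathcal{E}\},\qquad\textrm{so that}\qquad|R|=\delta+|\mathcal{E}|.
\]
If \(\mathcal{E}=\emptyset\), then \(\delta=|R|\geq0\) and we are done. So suppose that \(\mathcal{E}\neq\emptyset\).

Let \(E\) be the set of flags claimed by members of \(\mathcal{E}\). Then \(\Pr(E)=|\mathcal{E}|\mu\), and this is less than \(\tfrac14\) by the Claim. Let \(L\) be the set of flags \((x,\pi)\) with \(|x|\leq k\), so that \(\Pr(L)=\Phi\), and put \(\eta=\Pr(E\setminus L)\). The vertices removed from \([n]^{(k)}\) in forming \(R\) are private to members outside \(\mathcal{E}\), so Lemma \ref{lem:above} applies. Together with (\ref{eq:small}), it gives
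\begin{equation}
\label{eq:eta}
\eta\leq n^{4}2^{-n}|R|\leq2n^{-4}(\delta+|\mathcal{E}|)\mu.
\end{equation}
Members outside \(\mathcal{E}\) claim only flags in \(L\). Therefore
\begin{equation}
\label{eq:UL}
\Pr(U\cap L)=\Phi-(|\mathcal{A}|\mu-\eta)=\delta\mu+\eta.
\end{equation}
Unlike (\ref{eq:U}), this does not involve \(1-\Phi\), which is what makes an exact result possible.

We now estimate the boundary of \(E\). Let \(i\geq1\), and suppose that \(\omega\in E\) and \(\sigma_{i}\omega\notin E\). These two flags are at the same vertex, so one of the following holds:
\begin{itemize}
\item \(\omega\in E\setminus L\);
\item \(\sigma_{i}\omega\in U\cap L\);
\item both flags lie in \(L\), and are claimed by subcubes with different centres.
\end{itemize}
In the last case, the unordered pair \(\{\omega,\sigma_i\omega\}\) determines \(\omega\). Summing Lemma \ref{lem:rigid} over the vertices with \(|x|\leq k\), and using (\ref{eq:UL}), we obtain
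\[
\Pr(\omega\in E,\ \sigma_{i}\omega\notin E)\leq\eta+(n-1)\Pr(U\cap L)=n\eta+(n-1)\delta\mu.
\]
For \(i=0\), (\ref{eq:flip}) and (\ref{eq:small}) give
\[
\Pr(\omega\in E,\ \sigma_{0}\omega\notin E)\leq|\mathcal{E}|2^{-n}\leq2n^{-8}|\mathcal{E}|\mu.
\]
By Lemma \ref{lem:paths}, one of these two upper bounds is at least \(\tfrac34n^{-2}|\mathcal{E}|\mu\). It cannot be the second, since \(\mathcal{E}\neq\emptyset\) and \(2n^{-6}<\tfrac34\). So, using (\ref{eq:eta}),
\[
\tfrac34|\mathcal{E}|\mu\leq n^{3}\eta+n^{2}(n-1)\delta\mu\leq\frac{2}{n}(\delta+|\mathcal{E}|)\mu+n^{2}(n-1)\delta\mu.
\]
Rearranging,
\[
\left(\frac34-\frac2n\right)|\mathcal{E}|\leq\left(n^{3}-n^{2}+\frac2n\right)\delta.
\]
As \(n>64\), this shows that \(\delta>0\) and \(|\mathcal{E}|\leq2n^{3}\delta\), proving the theorem.
\end{proof}

The left-hand side in Theorem \ref{thm:main} is non-negative, and vanishes only if \(\mathcal{A}\subset\mathcal{F}_{y}\). This gives the conjectures of Aharoni and Holzman and of Ellis in the range (\ref{eq:range}).

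\begin{corollary}
\label{cor:exact}
If \(n/2+2\sqrt{n\ln n}\leq k\leq n\), then \(M(n,k)=\binom{n}{k}\), and the only irredundant families of this size are the principal families.
\end{corollary}

\section{Lower bounds}

\subsubsection*{The case \(k>n/2\)}
The factor \(10n^{3}\) in Theorem \ref{thm:main} cannot be replaced by a constant. Let \(n/2<k<n\), and take a principal family of \(k\)-subcubes inside each of the two half-cubes \(x_{n}=0\) and \(x_{n}=1\). Their union \(\mathcal{S}\) is irredundant, and
\begin{equation}
\label{eq:split}
|\mathcal{S}|=2\binom{n-1}{k}=\left(1-\frac{2k-n}{n}\right)\binom{n}{k}.
\end{equation}
No vertex lies in more than half of its members, so for every \(y\),
\[
|\mathcal{S}\setminus\mathcal{F}_{y}|\geq\frac{n-k}{2k-n}\left(\binom{n}{k}-|\mathcal{S}|\right).
\]
At the lower end of the range (\ref{eq:range}), the factor here has order \(\sqrt{n/\ln n}\).

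\subsubsection*{The case \(n=2k\)}
As in Ellis's construction \cite{ellis}, we treat three coordinates specially, and let every subcube pass through \(\boldsymbol{0}\) or \(\boldsymbol{1}\) in the remaining ones. The gain comes from a different choice of patterns on the three special coordinates.

\begin{theorem}
\label{thm:lower}
For every \(k\geq2\),
\[
M(2k,k)\geq\binom{2k}{k}+2\binom{2k-3}{k-1}=\left(1+\frac{k}{4k-2}\right)\binom{2k}{k}.
\]
In particular, \(M(2k,k)>\tfrac54\binom{2k}{k}\), and \(M(4,2)=8\).
\end{theorem}
\begin{proof}
Write \(\overline{x}\) for the vertex obtained from \(x\) by changing every coordinate. Each row of the following table gives a subcube \(P\) of \(\{0,1\}^{3}\) and a vertex \(p\in P\).
\[
\begin{array}{c|c|c|c}
P&\dim P&p&\overline{p}\\ \hline
(*,*,*)&3&111&000\\
(*,*,0)&2&110&001\\
(0,*,*)&2&001&110\\
(*,0,0)&1&000&111\\
(0,1,*)&1&010&101
\end{array}
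\]
By inspection, any rows \((P,p)\) and \((P',p')\), possibly equal, satisfy:
\begin{itemize}
\item[(i)] if \(p'\in P\) and the rows are different, then \(\dim P'<\dim P\);
\item[(ii)] if \(\overline{p'}\in P\), then \(\dim P+\dim P'\geq4\).
\end{itemize}
Put \(N=2k-3\), and write \(\{0,1\}^{2k}=\{0,1\}^{3}\times\{0,1\}^{N}\). For each row \((P,p)\) and each \(v\subset[N]\) with \(|v|=k-\dim P\), take the \(k\)-subcube \(P\times\mathbb{P}v\), with marked vertex \((p,v)\). Take also its image under \(x\mapsto\overline{x}\), with marked vertex \((\overline{p},\overline{v})\).

We check that each of these subcubes contains no marked vertex but its own. By symmetry, it is enough to consider \(P\times\mathbb{P}v\). If it contains \((p',v')\), then \(p'\in P\) and \(v'\subset v\), so \(\dim P'\geq\dim P\). By (i) the rows are the same, and so \(v'=v\). If it contains \((\overline{p'},\overline{v'})\), then \(\overline{p'}\in P\) and
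\[
N-(k-\dim P')\leq k-\dim P.
\]
This says that \(\dim P+\dim P'\leq3\), contradicting (ii).

So the subcubes are distinct and form an irredundant family. Since \(\binom{N}{k-2}=\binom{N}{k-1}\) and \(\binom{N}{k-3}=\binom{N}{k}\), its size is
\[
2\left(\binom{N}{k-3}+2\binom{N}{k-2}+2\binom{N}{k-1}\right)=2\binom{N}{k}+8\binom{N}{k-1},
\]
while Vandermonde's identity gives \(\binom{2k}{k}=2\binom{N}{k}+6\binom{N}{k-1}\). This proves the lower bound. For \(k=2\) it equals 8, and (\ref{eq:meshulam}) gives \(M(4,2)\leq96/11<9\).
\end{proof}

\section{Conclusion}
What remains of Conjecture \ref{conj:ah} lies in the window \(n/2<k<n/2+2\sqrt{n\ln n}\). We have not tried to optimize the constant 2, but the family \(\mathcal{S}\) suggests that the factor \(\sqrt{\ln n}\) is a real limit of our method. By (\ref{eq:split}), the proportion of flags left unclaimed by \(\mathcal{S}\) is \(1-\Phi+\Phi(2k-n)/n\), against \(1-\Phi\) for a principal family. If \(k=\lceil n/2+c\sqrt{n\ln n}\rceil\) with \(0<c<\tfrac12\) fixed, these two proportions are asymptotically equal. Yet \(\mathcal{S}\) has no dominant centre, so the first step of our proof would have to be replaced by one which allows different centres in different parts of the cube.

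Lemma \ref{lem:rigid} holds for every \(k\), and Lemma \ref{lem:above} for every \(k\geq n/2\), so they may be of use inside the window. However, Theorem \ref{thm:lower} shows that a proof of the whole conjecture must distinguish sharply between \(n=2k-1\) and \(n=2k\). It would also be interesting to determine the asymptotic behaviour of \(M(2k,k)/\binom{2k}{k}\), which is now known to lie between \(\tfrac54\) and 2.

\end{document}
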